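\documentclass[pre]{revtex4}
\usepackage{latexsym,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\begin{document}

\title{Horns and Reentrance in the Two- and Three-dimensional Ising\\
Antiferromagnet with a Ferromagnetic Mean-field Term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of the square-lattice Ising antiferromagnet with a ferromagnetic
mean-field term of strength $A$ show ``horns'': first-order lines at nonzero field
that rise above the N\'eel temperature and end in critical points. Horns are proved
here to occur on the simple cubic lattice, and on the square lattice for every
$7\le A\le 8$. In each dimension $d\ge2$, the zero-field free energy is shown to be
that of the pure antiferromagnet for $A\le4d$, and the antiferromagnetic phase is
shown to be doubly reentrant for $A$ just below $4d$.
\end{abstract}

\maketitle

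\section{Model and Motivation}

In a spin-crossover crystal, elastic strain couples distant molecules and favors a
uniform spin state, while contact forces may favor alternating states. A minimal
description of this conflict combines a nearest-neighbor antiferromagnetic (AFM)
coupling with an infinite-range ferromagnetic (FM) one,
\begin{equation}
{\cal H}=\sum_{\langle i,j\rangle}s_is_j-\frac{A}{2N}M^2-HM,
\qquad M=\sum_i s_i .
\label{eq:ham}
\end{equation}
The $N=L^d$ spins $s_i=\pm1$ occupy a periodic hypercubic lattice with $L$ even and
$d\ge2$, and $A>0$. The temperature is $T=1/K$, and $T_N=1/K_c$ denotes the
zero-field N\'eel temperature of the pure ($A=0$) model.

Brown, Rikvold, and Miyashita (2014) simulated the case $d=2$, $A=7$. They found
that the first-order lines continue past the AFM phase and end near
$(|H|,T)=(0.56,2.6)$, well above $T_N\approx2.27$. They also reported a slight
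reentrance of the AFM phase, which their Wang-Landau data did not reproduce. The
horns were later seen in larger simulations (Rikvold 2016), at other values of $A$
(Chan 2017), in an elastic model (Nishino 2017), and in a cluster mean-field
approximation (Nishino 2018). These studies are numerical and concern the square
lattice. The model is exactly solvable on the chain (Nagle 1970) and on the Cayley
tree (Kaufman 1988), and Kardar (1983) discussed its multicritical behavior in
general dimension. No proof of horns for $d\ge2$ appears to have been given.

Horns are a fluctuation effect, absent from Bragg-Williams theory. It is therefore
not obvious that they survive in three dimensions, where fluctuations are weaker
and where bulk spin-crossover crystals lie. That is the main question answered
here. No simulation is used.

The starting point is the standard reduction to the pure antiferromagnet (Capel
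1979, Kardar 1983). Define
\begin{equation}
p(K,\lambda)=\lim_{L\to\infty}\frac1N\ln\sum_s
e^{-K\sum_{\langle i,j\rangle}s_is_j+\lambda M},
\qquad
f(m)=T\sup_\lambda\,[\lambda m-p(K,\lambda)] .
\end{equation}
The function $f$ is even and convex in $m\in[-1,1]$ and jointly continuous in
$(T,m)$, with $f(0)=-Tp(K,0)$ and $f(\pm1)=d$. A Gaussian transformation of the
$M^2$ term gives the free energy per site of Eq.~(\ref{eq:ham}) as
\begin{equation}
{\cal F}=-T\max_\lambda\Psi(\lambda)=\min_m\,[G(m)-Hm],\qquad
\Psi=p(K,\lambda)-\frac{(\lambda-KH)^2}{2KA},\qquad
G=f-\frac A2m^2 .
\label{eq:red}
\end{equation}
The optimizers correspond through $\lambda=K(H+Am)$, and $m=\partial_\lambda p$
there. The equilibrium phases are Gibbs states of the pure antiferromagnet at the
maximizing $\lambda$. A phase is AFM if the two N\'eel boundary conditions give
different states at that $\lambda$, and paramagnetic (PM) otherwise. A nearly
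saturated PM phase is called FM.

A first-order transition occurs when $G-Hm$ has two minimizers, so that $m$ jumps.
The model is said to have a \emph{horn} at $(T,A)$ if $T>T_N$ and the equilibrium
magnetization is continuous at $H=0$ but jumps at some $H\ne0$. Two couplings
control this:
\begin{equation}
A_0(T)=\inf_{m\ne0}\frac{2[f(m)-f(0)]}{m^2},\qquad
A_1(T)=\min_m f''(m)\quad(T>T_N).
\end{equation}
For $A<A_0$ the only minimizer at $H=0$ is $m=0$, and for $A>A_1$ the function $G$
is not convex. In Bragg-Williams theory the PM phase has $f''=2d+T/(1-m^2)$, so
$A_0=A_1$ and there is no horn in any dimension.

\section{Results}

\begin{theorem}[zero field]
For all $T>0$, $A_0(T)>4d$, and $A_0(T)\to4d$ as $T\to0$. Hence the zero-field free
energy equals that of the pure antiferromagnet at all temperatures if and only if
$A\le4d$.
\end{theorem}

\begin{theorem}[cubic lattice]
Let $d=3$. Then $T_N<4.69$, and $A_1(T)<A_0(T)$ whenever $T_N<T\le4.69$. There is a
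horn for every $A$ between these two couplings. As $A$ decreases to $A_1(T)$, the
jumps close at critical points with $H\ne0$.
\end{theorem}

\begin{theorem}[square lattice]
Let $d=2$ and $7\le A\le8$. There is a finite $T_*>T_N$ such that, for every
$0<T<T_*$, the magnetization is continuous at $H=0$ and jumps at some $H\ne0$. As
$T$ increases to $T_*$, the jumps close at critical points with $H\ne0$.
\end{theorem}

At the critical points of Theorems 2 and 3 the Landau function $G$ is analytic, as
in mean-field theory. For the last statement, let $H_0=2d-A/2$. When $A<4d$ this is
the field at which the ground state changes from AFM to FM.

\begin{theorem}[reentrance]
For each $d\ge2$ there is an $\varepsilon>0$ with the following properties.
(a) At one fixed positive temperature, the equilibrium phase is AFM whenever
$|A-4d|<\varepsilon$ and $|H|<\varepsilon$.
(b) If $4d-\varepsilon<A<4d$, then for each $H$ in an interval just below $H_0$
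there are four increasing temperatures at which the phase is AFM, FM, AFM, and PM.
\end{theorem}

Part (a) includes fields above $H_0$, and couplings above $4d$, for which the
ground state is FM. In particular, the absence of a stable AFM phase for $A>8$ on
the square lattice (Rikvold 2016) does not hold for $A$ close to $8$.

The proofs use the spins $\sigma_i=\pm s_i$, with the upper sign on the even
sublattice. In these variables the pure model is a ferromagnet in a staggered
field. A bond with even-site spin $\sigma$ and odd-site spin $\sigma'$ has weight
$e^KW_{\sigma\sigma'}$, where
\begin{equation}
W_{++}=W_{--}=1,\qquad W_{+-}=qe^{\lambda/d},\qquad W_{-+}=qe^{-\lambda/d},
\qquad q=e^{-2K}.
\label{eq:W}
\end{equation}

\subsection{A criterion for horns}

For $K<K_c$, a ferromagnet in arbitrary fields has strong spatial mixing in all
finite volumes, and its covariances are at most the zero-field correlations
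$\langle\sigma_i\sigma_j\rangle_0$, which decay exponentially (Ding 2023,
Corollaries 1.3 and following; Aizenman 1987). This form of mixing implies complete
analyticity (Dobrushin 1987). All phases are therefore PM for $T>T_N$, and $p$ is
analytic in $(K,\lambda)$ there. Moreover,
\begin{equation}
0<\partial_\lambda^2p\le\sum_j\langle\sigma_0\sigma_j\rangle_0<\infty .
\end{equation}
The lower bound follows by conditioning on one sublattice. The sum tends to $1$ as
$K\to0$. By dominated convergence, $\partial_\lambda^2p\to0$ as
$|\lambda|\to\infty$, locally uniformly in $K$. Thus $f$ is analytic for $T>T_N$
and $|m|<1$, and $f''=T/\partial_\lambda^2p$ diverges as $|m|\to1$. It follows that
$A_1(T)$ is continuous and tends to infinity with $T$.

\begin{lemma}
Let $T>T_N$.
(a) If $A_1<A<A_0$, there is a horn.
(b) If $A=A_1<A_0$, the isotherm $m(H)$ is continuous and has a critical point with
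$H_*\ne0$, where $H-H_*$ is asymptotically proportional to $(m-m_*)^\delta$ for an
odd integer $\delta\ge3$. First-order transitions whose parameters tend to $(T,A)$
have jumps tending to zero, and they accumulate only at such points.
(c) If $A_0<f''(0)$, then $A_1<A_0$.
\end{lemma}

\noindent\emph{Proof.}
(a) The convex envelope of $G$ contains a straight segment, whose slope is a field
with two minimizers. This field is nonzero because $A<A_0$.

(b) Now $G$ is convex, analytic, and not linear, so it is strictly convex. Its
second derivative vanishes at some $m_*$, and $m_*\ne0$ because $f''(0)\ge A_0>A$.
Hence $H_*=G'(m_*)\ne0$. The zero of $G''\ge0$ has even order, which gives
$\delta$. Limits of coexisting magnetizations minimize the same strictly convex
function, so they coincide. Each coexistence interval contains a point with
$G''\le0$, so the common limit is a zero of $G''$.

(c) The infimum defining $A_0$ is attained at some $m_0>0$, and then
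$\int_0^{m_0}(m_0-m)[f''(m)-A_0]\,dm=0$. The integrand is positive near $0$, so it
is negative somewhere. $\Box$

\subsection{Bounds on the pure free energy}

An upper bound on $f$ comes from the Bethe approximation. For a ferromagnet in
arbitrary fields, $\ln Z$ is at least the Bethe functional of any locally
consistent set of site and bond marginals (Ruozzi 2012). Assign the same symmetric
law $P(s,s')$ to every bond. Let $m$ and $w$ be the means of $s$ and $ss'$ under
$P$, and let $S_1$ and $S_2$ be its one- and two-spin entropies. The resulting
bound on $p$ holds for all $\lambda$, so
\begin{equation}
Kf(m)\le dKw-dS_2+(2d-1)S_1 .
\label{eq:bethe}
\end{equation}

Lower bounds come from the reflection argument behind Gaussian domination
(Fr\"ohlich 1976, 1978), in the following form.

\begin{lemma}
Let $a_\pm$ and $b_\pm$ be real unit vectors such that
$a_+\cdot a_-=b_+\cdot b_-=e^{-2\tilde K}$ and
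$a_\sigma\cdot b_{\sigma'}=c\,W_{\sigma\sigma'}$, with $c,\tilde K>0$. Then
\begin{equation}
p(K,\lambda)-dK+d\ln c\le p(\tilde K,0)-d\tilde K .
\label{eq:dom}
\end{equation}
\end{lemma}

\noindent\emph{Proof.}
Give each site a type $\tau_i\in\{a,b\}$. Let $v_i$ be the vector of that type with
index $\sigma_i$, and put
$Z(\tau)=\sum_\sigma\prod_{\langle i,j\rangle}v_i\cdot v_j$. The checkerboard
assignment gives the left side of Eq.~(\ref{eq:dom}) as $\lim N^{-1}\ln Z(\tau)$,
and a constant assignment gives the right side.

Cut the torus into halves by two planes that bisect bonds. Then $Z(\tau)$ is the
scalar product of two tensors, one for each half, with one index for each cut bond.
The Cauchy-Schwarz inequality gives $Z(\tau)^2\le Z(\tau^{\rm L})Z(\tau^{\rm R})$,
where $\tau^{\rm L}$ and $\tau^{\rm R}$ extend the two halves by reflection. Among
the maximizers of $Z$, take one with the fewest bonds joining unequal types. If it
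has such a bond, cut through that bond. Both reflected assignments are then
maximizers, and one has fewer such bonds, which is impossible. So a constant
assignment is a maximizer. $\Box$

\medskip
The sharpest choice used here takes the vectors in a plane. This representation,
and the improved infrared bound that yields Eq.~(\ref{eq:chi}) below, appear in the
work of Qiu (2026) on the critical point of the ferromagnet. For small $\lambda$,
choose angles with
\begin{equation}
\cos\varphi=q\cosh(\lambda/d),\qquad \sin\varphi\tan\alpha=q\sinh(\lambda/d).
\end{equation}
Place $a_+,a_-,b_+,b_-$ at the angles $0,\varphi,-\alpha,\varphi-\alpha$. The
hypotheses of Lemma 2 hold with $e^{-2\tilde K}=\cos\varphi$ and
$c^2=\cos^2\alpha=(1-e^{-4\tilde K})/(1-e^{-4K})$. Therefore
\begin{equation}
p(K,\lambda)\le p(\tilde K,0)+\frac d2\ln\frac{\sinh2K}{\sinh2\tilde K},
\qquad \tilde K=K-\frac12\ln\cosh\frac\lambda d .
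\end{equation}
Let $u\le1$ be $1/d$ times the left derivative of $p(K,0)$. Expanding in $\lambda$,
\begin{equation}
p(K,\lambda)\le p(K,0)+\frac{\coth2K-u}{4d}\,\lambda^2+o(\lambda^2).
\label{eq:chi}
\end{equation}

It is useful to separate the contribution of lattice loops. With $t=\tanh K$, the
high-temperature expansion reads
\begin{equation}
p(K,0)=\ln2+d\ln\cosh K+\ell(t),\qquad
\ell(t)=\lim_{L\to\infty}\frac1N\ln\sum_E t^{|E|},
\label{eq:loop}
\end{equation}
where $E$ runs over bond sets in which every site has even degree. The function
$\ell$ is nondecreasing and convex in $\ln t$. Let $\theta\ge0$ be its left
derivative with respect to $\ln t$. Then $u=t+2\theta/(d\sinh2K)$, so that
$\coth2K-u=(1-2\theta/d)/\sinh2K$. The Legendre transform of Eq.~(\ref{eq:chi})
now gives
\begin{equation}
\liminf_{m\to0}\frac{2K[f(m)-f(0)]}{m^2}\ge\frac{2d\sinh2K}{1-2\theta/d}
\ge2(d+2\theta)\sinh2K .
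\label{eq:curv}
\end{equation}

\subsection{Zero field}

\noindent\emph{Proof of Theorem 1.}
Let $0<|m|<1$ and $\lambda=4dKm$. Form the matrix $e^{-K(x-x')^2/2}$ on the four
points $\pm1$ and $\pm1+2m$. It is the Gram matrix of vectors $a_\pm,b_\pm$ that
satisfy Lemma 2 with $\tilde K=K$ and $c=e^{-2Km^2}$. The four points are distinct,
so the matrix is positive definite, and it remains so when $c$ is slightly
increased. Thus $p(K,\lambda)<p(K,0)+2dKm^2$, which implies
\begin{equation}
f(m)\ge T[\lambda m-p(K,\lambda)]>f(0)+2dm^2 .
\end{equation}
The strict inequality also holds at $m=\pm1$, because $f(0)<-d$. As $m\to0$, the
ratio defining $A_0$ has lower limit at least $2dT\sinh2K>4d$, by
Eq.~(\ref{eq:curv}). Hence $A_0>4d$. Finally,
$A_0\le2[f(1)-f(0)]\le4d+2T\ln2$. $\Box$

\subsection{The cubic lattice}

The loop term $\ell$ is not known in three dimensions. It raises $f(m)-f(0)$ in the
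available bound, but its slope $\theta$ also raises $f''(0)$. The proof shows that
the second effect compensates the first, so that $\theta$ never has to be
estimated.

\medskip
\noindent\emph{Proof of Theorem 2.}
The self-avoiding-walk bound $\tanh K_c\ge1/\mu$ (Fisher 1967), with connective
constant $\mu\le4.756$ (Alm 1993), gives $T_N<4.69$. The infrared bound gives
$K_c<0.253$ (Fr\"ohlich 1976). The stated temperatures therefore have
$0.21\le t\le0.25$. By Lemma 1 it suffices to prove
\begin{equation}
f(0.7)-f(0)<0.245\,f''(0),
\label{eq:goal}
\end{equation}
since this implies $A_0<f''(0)$.

In Eq.~(\ref{eq:bethe}) take $P(+,+)=0.712$, $P(+,-)=P(-,+)=0.138$, and
$P(-,-)=0.012$. Then $m=0.7$, $w=0.448$, $S_2=0.841542\ldots$, and
$S_1=0.422709\ldots$, so $Kf(0.7)\le1.344K-0.41108$. Convexity in $\ln t$ gives
$\ell(t)\le\ell(0.15)+\theta\ln(t/0.15)$. With Eqs.~(\ref{eq:loop}) and
(\ref{eq:curv}), one obtains
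\begin{equation}
K[0.245f''(0)-f(0.7)+f(0)]\ge
D(K)-\ell(0.15)+\theta\left[0.98\sinh2K-\ln\frac{t}{0.15}\right],
\label{eq:main}
\end{equation}
where
\begin{equation}
D(K)=1.47\sinh2K-1.344K-3\ln\cosh K-0.28207 .
\end{equation}
The three terms on the right of Eq.~(\ref{eq:main}) are estimated in turn.

First, $D'=2.94\cosh2K-1.344-3t>0$. At $t=0.21$,
\begin{equation}
D\ge0.64588-0.28651-0.06766-0.28207>0.0096 ,
\end{equation}
so $D>0.0096$ throughout the range.

Second, every set $E$ in Eq.~(\ref{eq:loop}) is a bond-disjoint union of simple
cycles. Hence $\sum_Et^{|E|}\le\prod_\gamma(1+t^{|\gamma|})$, with the product over
all simple cycles $\gamma$. All cycles have even length. Per site there are $3$ of
length four. Counting walks without immediate reversal shows that there are at most
$6\cdot5^{n-2}/(2n)$ of length $n$. With $x=0.75^2$,
\begin{equation}
\ell(0.15)\le3(0.15)^4+\frac3{50}\left[-\ln(1-x)-x-\frac{x^2}2\right]
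<0.00152+0.00636<0.0079 .
\end{equation}

Third, the coefficient of $\theta$ equals $1.96t/(1-t^2)-\ln(t/0.15)$. Its
derivative is below $2.4-4$ for $t\le0.25$, and at $t=0.25$ its value exceeds
$0.522-0.511$. It is therefore positive throughout the range.

The right side of Eq.~(\ref{eq:main}) thus exceeds $0.0017$, which proves
Eq.~(\ref{eq:goal}). $\Box$

\subsection{The square lattice}

\noindent\emph{Proof of Theorem 3.}
The first step is to show that $G$ is not convex for $K\ge K_c=0.440686\ldots$ and
$A\ge7$, by comparing its values at $m=0$, $0.5$, and $0.8$.

The exact solution (Onsager 1944) gives $p(K_c,0)=0.929695\ldots$ and
$\partial_Kp(K_c,0)=\sqrt2$. By convexity in $K$,
\begin{equation}
Kf(0)\le-0.92969-\sqrt2\,(K-K_c).
\label{eq:f0}
\end{equation}
In Eq.~(\ref{eq:bethe}) take $P(+,+)=0.802$, $P(+,-)=P(-,+)=0.098$, and
$P(-,-)=0.002$. Then $m=0.8$, $w=0.608$, $S_2=0.644654\ldots$, and
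$S_1=0.32508\ldots$, so
\begin{equation}
Kf(0.8)\le1.216K-0.31405 .
\label{eq:f8}
\end{equation}

For the middle point set $\lambda=4K$ and regard down spins as particles. Then
$p(K,4K)=2K+g$, where $g$ is the pressure of a lattice gas with unit fugacity and
weight $y=e^{-4K}<0.1716$ for each adjacent pair. Consequently $Kf(0.5)\ge-g$.

The trace argument of Calkin and Wilf (1998) bounds $g$. Rotate the lattice by
$45^\circ$, so that the sites are $(i,j)$ with $i+j$ even, with neighbors
$(i\pm1,j\pm1)$. Restrict it to $1\le i\le2n$, and let $R$ be the transfer matrix
from an even row to the next row. The matrix $RR^{\rm T}$ is positive semidefinite,
with largest eigenvalue $e^{2ng+o(n)}$. Hence
${\rm Tr}\,(RR^{\rm T})^2\ge e^{4ng+o(n)}$. This trace is the partition function
with period four in $j$. In that geometry each of the $2n$ columns has two sites,
both adjacent to both sites of the next column. Indexed by the number of particles
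in a column, the transfer matrix along $i$ is
\begin{equation}
B=\begin{pmatrix}1&2&1\\1&2y&y^2\\1&2y^2&y^4\end{pmatrix}.
\end{equation}
For $v=(1,\,0.49,\,0.43)^{\rm T}$ one has
$Bv\le(2.41,\,1.1809,\,1.03)^{\rm T}\le2.41\,v$ componentwise. The trace is
therefore $O(2.41^{2n})$, and
\begin{equation}
Kf(0.5)\ge-g\ge-\tfrac12\ln2.41>-0.43982 .
\label{eq:f5}
\end{equation}

In the combination below, the term $-Am^2/2$ of $G$ contributes
$0.075KA\ge0.525K$. Equations (\ref{eq:f0}), (\ref{eq:f8}), and (\ref{eq:f5}) give
\begin{equation}
K\left[G(0.5)-\tfrac38G(0)-\tfrac58G(0.8)\right]
\ge0.10509-0.235K+0.53(K-K_c)>0.0015 .
\end{equation}
So $G$ is not convex for $T\le T_N$, and by continuity also for $T$ slightly above
$T_N$.

Let $T_*$ be the lowest temperature above $T_N$ at which $A_1(T)=A$. It exists
because $A_1$ is continuous and tends to infinity. For each $T<T_*$ the function
$G$ is not convex, so the magnetization jumps at some field. That field is nonzero
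because $A\le8<A_0(T)$, by Theorem 1. Lemma 1(b) applies at $T_*$. $\Box$

\subsection{Reentrance}

\noindent\emph{Proof of Theorem 4.}
Write $\lambda=Kh$. Two standard low-temperature facts about the pure
antiferromagnet are needed (Dobrushin 1968).

If $|h|$ exceeds $2d$ by a fixed amount, the Gibbs state is unique and nearly
saturated at low $T$.

If $|h|<2d$, each broken bond in Eq.~(\ref{eq:W}) has weight at most $e^{-\kappa}$,
with $\kappa=2K-|\lambda|/d$. The Peierls argument, in which the interior of a
contour is shifted by one lattice spacing, bounds the probability of a contour of
size $n$ by $e^{-\kappa n}$. One contour of size $2d$ surrounds a given site, and
all others have size at least $4d-2$. For large $\kappa$ the state with $\sigma=+1$
boundary conditions thus satisfies
\begin{equation}
{\rm Prob}(\sigma_i=-1)\le e^{-2d\kappa}+O(e^{-(4d-2)\kappa}),
\label{eq:peierls}
\end{equation}
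and the phase is AFM. The right side also bounds the uniform magnetization $|m|$.
Integrating in $\lambda$ from $p(K,0)=dK+O(e^{-4dK})$ gives
\begin{equation}
p(K,\lambda)\le dK+\left[\tfrac12+o(1)\right]e^{-2d\kappa}+O(e^{-4dK}).
\label{eq:lowT}
\end{equation}

(a) Fix $T_3$ so low that the pure model is AFM for all $|h|\le1$. At $A=4d$ and
$H=0$, Theorem 1 shows that $\lambda=0$ is the only maximizer of $\Psi$. Maximizers
lie in the compact set $|h-H|\le A$, and $\Psi$ is continuous. All maximizers
therefore have $|h|<1$ when $|A-4d|$ and $|H|$ are below some $\varepsilon\in(0,1)$.

(b) Fix $A\in(4d-\varepsilon,4d)$, so that $0<H_0<\varepsilon$. As $T\to0$,
\begin{equation}
T\Psi\to\max(d,\,|h|-d)-\frac{(h-H)^2}{2A}
\label{eq:limit}
\end{equation}
uniformly in $h$. At $H=H_0$ the limit has exactly two maximizers, $h=H_0<2d$ and
$h=2d+A/2$. The tie is broken by entropy.

Suppose that maximizers of $\Psi$ had $h\to H_0$ along a sequence $T\to0$. By
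Eq.~(\ref{eq:peierls}) they would satisfy $\lambda-KH_0=KAm=o(1)$, so that
$2d\kappa=AK+o(1)$. Since $A<4d$, Eq.~(\ref{eq:lowT}) would give
\begin{equation}
\max\Psi\le dK+\left[\tfrac12+o(1)\right]e^{-AK}.
\end{equation}
On the other hand, consider independent spins with a density $\rho=e^{-AK}$ of down
spins. At $H=H_0$ this trial state has energy $-d+A\rho+O(\rho^2)$ and entropy
$-\rho\ln\rho+\rho+O(\rho^2)$ per site. The variational principle gives
\begin{equation}
\max\Psi=-K{\cal F}\ge dK+[1+o(1)]\,e^{-AK},
\end{equation}
a contradiction. At $H=H_0$ the phase is therefore FM at some $T_2<T_3$, with all
maximizers near $h=2d+A/2$.

By the continuity argument of part (a), the phase at $T_2$ remains FM for $H$ in an
interval just below $H_0$. For each such $H$, the limit in Eq.~(\ref{eq:limit}) has
the unique maximizer $h=H$, so the phase is AFM at some $T_1<T_2$. It is AFM at
$T_3$ by part (a), and PM at any $T_4>T_N$. $\Box$

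\section{Summary}

The horns of the mean-field-coupled Ising antiferromagnet are not confined to two
dimensions. They occur on the simple cubic lattice, for an interval of couplings at
each temperature between $T_N$ and $4.69$. On the square lattice they occur for all
$7\le A\le8$, which includes the coupling of the original simulations, and they end
at critical points with an analytic Landau function. The zero-field free energy is
independent of $A$ up to the sharp threshold $4d$. Just below that threshold,
heating at fixed field can destroy AFM order, restore it, and destroy it again.

Several questions are left open. In three dimensions the interval of couplings is
not determined numerically, beyond $A_0>12$, and the critical points are reached by
lowering $A$ and not by raising $T$. The exponent $\delta$ is expected to be $3$,
but is only shown to be an odd integer. The order of the AFM/PM transition at
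$H\ne0$, and with it the nature of the reported critical endpoint, is not
addressed. Finally, Theorem 4 does not decide reentrance at $A=7$, where the later
simulations place the endpoint at $H\approx0.49$, just below $H_0$ (Chan 2017).

\begin{small}
\vskip 0.05in

\noindent Aizenman, M., Barsky, D.J., Fern\'andez, R., 1987, J.\ Stat.\ Phys.\ 47, 343.

\noindent Alm, S.E., 1993, Combin.\ Probab.\ Comput.\ 2, 115.

\noindent Brown, G., Rikvold, P.A., Miyashita, S., 2014, arXiv:1405.4553.

\noindent Calkin, N.J., Wilf, H.S., 1998, SIAM J.\ Discrete Math.\ 11, 54.

\noindent Capel, H.W., den Ouden, L.W.J., Perk, J.H.H., 1979, Physica A 95, 371.

\noindent Chan, C.H., Brown, G., Rikvold, P.A., 2017, Phys.\ Rev.\ B 96, 174428.

\noindent Ding, J., Song, J., Sun, R., 2023, Probab.\ Theory Relat.\ Fields 186, 477;
arXiv:2107.09243.

\noindent Dobrushin, R.L., 1968, Funct.\ Anal.\ Appl.\ 2, 302.

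\noindent Dobrushin, R.L., Shlosman, S.B., 1987, J.\ Stat.\ Phys.\ 46, 983.

\noindent Fisher, M.E., 1967, Phys.\ Rev.\ 162, 480.

\noindent Fr\"ohlich, J., Simon, B., Spencer, T., 1976, Commun.\ Math.\ Phys.\ 50, 79.

\noindent Fr\"ohlich, J., Israel, R., Lieb, E.H., Simon, B., 1978,
Commun.\ Math.\ Phys.\ 62, 1.

\noindent Kardar, M., 1983, Phys.\ Rev.\ B 28, 244.

\noindent Kaufman, M., Kahana, M., 1988, Phys.\ Rev.\ B 37, 7638.

\noindent Nagle, J.F., 1970, Phys.\ Rev.\ A 2, 2124.

\noindent Nishino, M., Miyashita, S., Rikvold, P.A., 2017, Phys.\ Rev.\ B 96, 144425.

\noindent Nishino, M., Rikvold, P.A., Omand, C., Miyashita, S., 2018,
Phys.\ Rev.\ B 98, 144402.

\noindent Onsager, L., 1944, Phys.\ Rev.\ 65, 117.

\noindent Qiu, Z., 2026, arXiv:2611.31872, Proposition 6.1.

\noindent Rikvold, P.A., Brown, G., Miyashita, S., Omand, C., Nishino, M., 2016,
Phys.\ Rev.\ B 93, 064109.

\noindent Ruozzi, N., 2012, Adv.\ Neural Inf.\ Process.\ Syst.\ 25; arXiv:1202.6035.

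\end{small}
\end{document}
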